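\documentclass[oneside,10pt,letterpaper]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}

\title{Eigenvalue Counts and the Worst Source in Unitary Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random matrices, external source, singular values, gap probabilities, level repulsion, total positivity}

\begin{document}

\begin{abstract}
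Adding a GUE matrix to a Hermitian matrix $A$ makes it unlikely that a short interval contains an eigenvalue, or several. Bounds of this kind, uniform in $A$, are known up to unspecified constants for one eigenvalue, and with a non-optimal exponent for more than one. We solve the underlying extremal problem: for every order $n$, every interval and every $j$, the probability of at least $j$ eigenvalues in the interval is maximized by a multiple of the identity, and by no other matrix. This gives the worst case for the distribution function of each singular value. Level repulsion with the optimal exponent $j^2$, uniformly in $A$, follows as a corollary. We also show that each ordered eigenvalue is least dispersed in the absence of a source, and that the optimal shrinkage function preserves order at finite $n$. The three theorems hold as well for complex Wishart matrices, with the population covariance in the role of the source.
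\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Gaussian unitary ensemble of order $n$ consists of the Hermitian matrices $G$ with density proportional to $e^{-\tr G^2/2}$, and its deformation by a Hermitian source $A$ is $A+G$. The complex Wishart ensemble with covariance $\Sigma>0$ consists of the matrices $\Sigma^{1/2}XX^*\Sigma^{1/2}$, where $X$ is an $n\times N$ matrix of independent standard complex Gaussians and $N\geq n$. Either ensemble has a matrix density of the form
\begin{equation}\label{eq:matrixdensity}
\propto\; e^{\tr BH}\prod_{i=1}^n w(\lambda_i),
\end{equation}
where $\lambda_1\leq\dots\leq\lambda_n$ are the eigenvalues of $H$. The weight $w$ is \emph{log-concave}, positive on an open interval $\Omega$ and zero elsewhere. Table~\ref{tab:cases} joins each ensemble $H_1$ to its undeformed version $H_0$ by a family $H_s$, $0\leq s\leq1$. It also lists a one-parameter group $T_c$ acting on $\Omega$, with generator $v(x)\,d/dx$. Throughout, $n\geq2$, and $\N_J(H)$ is the number of eigenvalues of $H$ in $J$.

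\begin{table}[htbp]
\caption{the two families; $\Sigma_s=(1-s)I+s\Sigma$}\label{tab:cases}
\begin{center}
\begin{tabular}{ccccccc}
case & $H_s$ & $B=B_s$ & $w(x)$ & $\Omega$ & $T_cx$ & $v(x)$\\[1mm]\hline
Gauss$\phantom{\Big|}$ & $sA+G$ & $sA$ & $e^{-x^2/2}$ & $\R$ & $x+c$ & $1$\\
Wishart$\phantom{\Big|}$ & $\Sigma_s^{1/2}XX^*\Sigma_s^{1/2}$ & $-\Sigma_s^{-1}$ & $x^{N-n}$ & $(0,\infty)$ & $e^cx$ & $x$\\[1mm]\hline
\end{tabular}
\end{center}
\end{table}

How likely can it be made, by a choice of $A$, that $A+G$ has $j$ eigenvalues in a prescribed interval $J$? For $J=[-t,t]$ this is the probability that the $j$th smallest singular value is at most $t$, so the case $j=1$ is the basic question in the smoothed analysis of Hermitian linear systems. Aizenman, Peled, Schenker, Shamis and Sodin \cite[Thm.~2]{APSSS} proved, with an absolute constant $C$, that
\begin{equation}\label{eq:APSSS}
\sup_A\,\Prob\big(\N_J(A+G)\geq j\big)\leq\frac{(C\sqrt n\,|J|)^j}{j!}.
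\end{equation}
To our knowledge the supremum itself has not been determined. For square matrices without symmetry the corresponding problem is solved, and the worst source is zero; see Section~\ref{sec:known}. That answer is wrong in the Hermitian case. For $n=2$ the mean eigenvalue density of $G$ is $(1+x^2)e^{-x^2/2}/\sqrt{2\pi}$, which peaks at $x=\pm1$. Hence, for small $t$, the matrix $I+G$ is more likely than $G$ to have an eigenvalue in $[-t,t]$. Our main result says that shifts of this kind are the only way to gain.

\begin{thm}\label{thm:main}
Let $1\leq j\leq n$, and let $J\subset\Omega$ be a compact interval of positive length.
\begin{itemize}
\item[(a)] If $A$ is not a multiple of the identity, there is a number $a$ between its extreme eigenvalues such that
\[
\Prob\big(\N_J(A+G)\geq j\big)<\Prob\big(\N_J(aI+G)\geq j\big).
\]
\item[(b)] If $\Sigma$ is not a multiple of the identity, there is a number $\sigma$ between its extreme eigenvalues such that
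\[
\Prob\big(\N_J(\Sigma^{1/2}XX^*\Sigma^{1/2})\geq j\big)<\Prob\big(\N_J(\sigma XX^*)\geq j\big).
\]
\end{itemize}
\end{thm}

The supremum in \eqref{eq:APSSS} is therefore \emph{equal} to the largest probability with which the undeformed GUE puts $j$ eigenvalues into a translate of $J$. Any estimate for the GUE that is uniform in the position of the interval becomes an estimate that is uniform in the source. In particular:

\begin{cor}\label{cor:main}
For $1\leq j\leq n$ and every bounded interval $J$,
\begin{equation}\label{eq:repulsion}
\sup_A\,\Prob\big(\N_J(A+G)\geq j\big)\leq\big(\sqrt{2n}\,|J|\big)^{j^2}\prod_{i=0}^{j-1}\frac{i!}{(i+j)!}
\leq\bigg(\frac{e\sqrt{2n}\,|J|}{j}\bigg)^{j^2}.
\end{equation}
If $j$ and $L>0$ are fixed and $|J|=\pi L/\sqrt n$, then, as $n\to\infty$, the supremum converges to the probability that the sine process of unit density has at least $j$ points in $[0,L]$.
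\end{cor}

The power $j^2$ of $|J|$, which replaces the power $j$ in \eqref{eq:APSSS}, is attained already at $A=0$. The argument behind Theorem~\ref{thm:main} has two further consequences. The first concerns a single eigenvalue.

\begin{thm}\label{thm:disp}
Let $1\leq k\leq n$, and put $\Lambda_s=\lambda_k(H_s)$ in the Gauss case and $\Lambda_s=\log\lambda_k(H_s)$ in the Wishart case. The distance between any two quantiles of $\Lambda_s$ is a non-decreasing function of $s\in[0,1]$. In particular, for all $t>0$,
\[
\Var\Lambda_1\geq\Var\Lambda_0,\qquad
\sup_x\,\Prob(x\leq\Lambda_1\leq x+t)\leq\sup_x\,\Prob(x\leq\Lambda_0\leq x+t).
\]
\end{thm}

The second concerns estimation. Let $R=A$ or $R=\Sigma$, and write $u_i$ for the unit eigenvectors of $H=H_1$. Among all estimators $d(H)$ of $R$, with $d$ a real function, the mean square Frobenius error is minimized by the continuous function $d$ on $\Omega$ that satisfies
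\begin{equation}\label{eq:shrink}
\E\sum_{i=1}^n\varphi(\lambda_i)\,u_i^*Ru_i=\E\sum_{i=1}^n\varphi(\lambda_i)\,d(\lambda_i)
\end{equation}
for all test functions $\varphi$. This is the finite-$n$ counterpart of the oracle shrinkage function of Ledoit and P\'ech\'e \cite{LP}.

\begin{thm}\label{thm:shrink}
For every $A$, respectively $\Sigma$, the function $d$ is non-decreasing.
\end{thm}

Section~\ref{sec:known} reviews earlier comparison results and states the correlation inequalities that we need. In Section~\ref{sec:density} we write the joint density as an integral over interlacing variables and read off two-sided bounds for its mixed logarithmic derivatives. Section~\ref{sec:pinned} contains the central step, Theorem~\ref{thm:ends}: an eigenvalue pinned at the right end of $J$ has, on average, a larger overlap with the source than one pinned at the left end. In Section~\ref{sec:flow} this inequality is integrated along the family $H_s$, which proves Theorems~\ref{thm:main} and~\ref{thm:disp}. Corollary~\ref{cor:main} is derived in Section~\ref{sec:repulsion}. Real symmetric matrices are covered by \eqref{eq:APSSS} but not by our theorems; the remark closing Section~\ref{sec:flow} says what is missing.

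\section{Comparison Results from Earlier Work}\label{sec:known}

\subsection{Matrices without symmetry}
Let $Z$ be a square matrix of independent standard Gaussians. \'Sniady \cite{Sn} coupled the singular values of $A+Z$ and $A'+Z$ monotonically whenever those of $A$ and $A'$ are ordered. Banks, Kulkarni, Mukherjee and Srivastava \cite{BKMS} used this to obtain the sharp constant conjectured by Sankar, Spielman and Teng \cite{SST} for the least singular value, and Matsuda \cite{Ma} recently gave a strict version. The comparison with $A=0$ goes back to Perlman and Olkin \cite{PO}, who derived it from the FKG inequality.

The coupling works because the singular values of a rectangular Brownian matrix form a Markov process. For a Hermitian Brownian matrix the drift of the singular values depends on the signs of the eigenvalues. The example in the Introduction shows that the conclusion fails too.

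\subsection{Hermitian matrices}
Besides \eqref{eq:APSSS}, the paper \cite{APSSS} gives an account of results by T.~Shcherbina and by Pchelin on the density of states of $A+G$. The former identify its asymptotic maximum for sources of bounded normalized norm, and the latter bounds it up to a constant for arbitrary sources. Level repulsion with exponent $j^2$ was proved by Erd\H{o}s, Schlein and Yau \cite{ESY} in the bulk of Hermitian Wigner matrices with smooth entries and no source. For overcrowding estimates with more general entries see Nguyen \cite{Ng}. None of these results identifies an extremal source.

\subsection{Correlation inequalities}
Write $x\wedge y$ and $x\vee y$ for the coordinatewise minimum and maximum in $\R^m$. A function $f\geq0$ is called MTP$_2$ if $f(x)f(y)\leq f(x\wedge y)f(x\vee y)$. The four functions theorem \cite[Thm.~2.1]{KR} states that, for a product $\nu$ of $\sigma$-finite measures on $\R$ and non-negative functions $g_1,\dots,g_4$,
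\begin{equation}\label{eq:four}
g_1(x)g_2(y)\leq g_3(x\wedge y)g_4(x\vee y)\ \text{ for all }x,y
\quad\Longrightarrow\quad
\int g_1\,d\nu\int g_2\,d\nu\leq\int g_3\,d\nu\int g_4\,d\nu.
\end{equation}
We also use three standard consequences \cite{KR,KKO}.
\begin{itemize}
\item[(P1)] Integrating out some of the variables of an MTP$_2$ function leaves an MTP$_2$ function.
\item[(P2)] Under an MTP$_2$ probability density, non-decreasing functions have non-negative covariance (FKG).
\item[(P3)] If two probability densities satisfy $f'(x)f(y)\leq f'(x\wedge y)f(x\vee y)$, there are random vectors $Z'\leq Z$ with densities $f'$ and $f$ (Holley, Preston).
\end{itemize}

\section{The Joint Density and Interlacing Patterns}\label{sec:density}

Let $\W_m=\{x\in\R^m: x_1<\dots<x_m\}$ and $\Delta(x)=\prod_{i<k}(x_k-x_i)$. For $\lambda\in\R^n$ put
\[
\psi(\lambda)=\log\int_{U(n)}\exp\Big(\sum_{i=1}^n\lambda_i\,u_i^*Bu_i\Big)\,dU,
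\]
where $u_1,\dots,u_n$ are the columns of $U$ and $dU$ is the Haar probability measure. By \eqref{eq:matrixdensity}, the ordered eigenvalues have the density
\begin{equation}\label{eq:p}
p(\lambda)=\kappa\,\Delta(\lambda)^2e^{\psi(\lambda)}\prod_{i=1}^nw(\lambda_i)
\end{equation}
on $\W_n$, with a constant $\kappa$. We regard $p$ as a symmetric function on $\R^n$. Given the eigenvalues, the eigenvectors follow the law $\langle\cdot\rangle_\lambda$ whose density with respect to $dU$ is proportional to the integrand above.

Adding a constant $c$ to all the $\lambda_i$ adds $c\tr B$ to $\psi$ and does not change $\langle\cdot\rangle_\lambda$. For a Hermitian matrix $R$ define the mean overlap
\[
Y_R(z)=\langle u_n^*Ru_n\rangle_{(z,0)}\qquad(z\in\R^{n-1}),
\]
a symmetric real-analytic function. If $x$ is an eigenvalue with eigenvector $u$, and $\xi$ lists the other eigenvalues, then the conditional mean of $u^*Ru$ is $Y_R(\xi-x)$. Here $\xi-x$ has the coordinates $\xi_i-x$. Note that $Y_B(z)=\partial_n\psi(z,0)$.

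\begin{lemma}\label{lem:hessian}
\begin{itemize}
\item[(a)] $Y_B$ is non-increasing in each variable. If $B$ is negative definite, so is $Y_{-B^{-1}}$.
\item[(b)] If $B$ is not a multiple of the identity, all first partial derivatives of $Y_B$ are negative almost everywhere.
\item[(c)] Whenever $i\neq k$ and $\lambda_i\neq\lambda_k$,
\[
-\frac1{(\lambda_i-\lambda_k)^2}\leq\partial_i\partial_k\psi(\lambda)\leq0.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ be a Haar-distributed conjugate of a Hermitian matrix with spectrum $m^n\in\W_n$, and let $m^k$ be the ordered spectrum of its leading $k\times k$ block. Then $(m^1,\dots,m^{n-1})$ is uniformly distributed on the polytope defined by the interlacing inequalities
\begin{equation}\label{eq:interlace}
m^{k+1}_i\leq m^k_i\leq m^{k+1}_{i+1}\qquad(1\leq i\leq k<n),
\end{equation}
whose volume is a constant multiple of $\Delta(m^n)$; see \cite{Ba,OC}. With $|m^k|=\sum_im^k_i$ and $|m^0|=0$ we have $M_{kk}=|m^k|-|m^{k-1}|$. The inequalities \eqref{eq:interlace} are preserved by $\wedge$ and $\vee$. Hence their indicator function, multiplied by the exponential of any linear form, is MTP$_2$. We use this fact twice, with $B$ and $\lambda$ in exchanged roles.

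For (a) we may assume by continuity that $B$ has simple spectrum $m^n$. Take $M=U^*BU$, so that $M_{kk}=u_k^*Bu_k$. Under $\langle\cdot\rangle_{(z,0)}$ the pattern has an MTP$_2$ density, in which $z_1$ enters through the factor $\exp(z_1m^1_1)$. Now
\[
u_n^*Bu_n=\tr B-|m^{n-1}|,\qquad
u_n^*(-B)^{-1}u_n=\frac{\prod_{i<n}(-m^{n-1}_i)}{\det(-B)},
\]
the second formula being Cramer's rule. Both expressions are non-increasing functions of the pattern, the second when $B$ is negative definite. Thus, for $R=B$ or $R=-B^{-1}$, property (P2) gives
\[
\partial_1Y_R(z)=\Cov\big(m^1_1,\;u_n^*Ru_n\big)\leq0.
\]
Symmetry of $Y_R$ completes (a).

Under Haar measure the variables $u_i^*Bu_i$ are exchangeable and have a constant sum. So $\partial_iY_B(0)=-\Var(u_n^*Bu_n)/(n-1)$, which is negative unless $B$ is scalar. A non-zero real-analytic function vanishes only on a null set, and (b) follows.

The upper bound in (c) restates (a). For the lower bound we may take $B=\diag(b_1,\dots,b_n)$, and we put $M=U\diag(\lambda)U^*$. For $\lambda=m^n\in\W_n$ this gives
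\[
\Delta(\lambda)\,e^{\psi(\lambda)}\;\propto\;\int\exp\Big(\sum_{k=1}^nb_k\big(|m^k|-|m^{k-1}|\big)\Big)\,dm^1\cdots dm^{n-1},
\]
with the integral taken over \eqref{eq:interlace}. The integrand, including its domain, is MTP$_2$ jointly in all $n$ rows. By (P1), the function $\Delta e^\psi$ is MTP$_2$ on $\W_n$, so the mixed second derivatives of $\log\Delta+\psi$ are non-negative there. Since $\partial_i\partial_k\log\Delta=(\lambda_i-\lambda_k)^{-2}$, the bound holds on $\W_n$. It extends by symmetry and continuity.
\end{proof}

\begin{rem}
By the Harish-Chandra--Itzykson--Zuber formula, the lower bound in (c) is a case of the known log-supermodularity of totally positive minors; cf.\ Khare and Tao \cite{KT}. We need it together with the upper bound.
\end{rem}

For $b\in\R$ let $D_b(\xi)=\Delta(\xi)^2e^{\psi(\xi,b)}$ if $\xi\in\W_{n-1}$, and $D_b(\xi)=0$ otherwise.

\begin{cor}\label{cor:D}
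If $b\leq b'$, then for all $\xi,\eta\in\R^{n-1}$
\begin{equation}\label{eq:D}
D_{b'}(\xi)\,D_b(\eta)\leq D_{b'}(\xi\wedge\eta)\,D_b(\xi\vee\eta).
\end{equation}
\end{cor}

\begin{proof}
We may assume $\xi,\eta\in\W_{n-1}$. The four points $\xi\wedge\eta$, $\xi$, $\eta$, $\xi\vee\eta$ are the vertices of a parallelogram, which lies in the convex set $\W_{n-1}$. Its two edge vectors are non-negative and have disjoint supports. By the lower bound in Lemma~\ref{lem:hessian}(c), the mixed second derivatives of $\log D_{b'}$ are non-negative. Integrating over the parallelogram proves \eqref{eq:D} for $b=b'$. By the upper bound, the ratio $D_b/D_{b'}=\exp\big(\psi(\cdot,b)-\psi(\cdot,b')\big)$ is non-decreasing in each variable. It is therefore at least as large at $\xi\vee\eta$ as at $\eta$, which gives the general case.
\end{proof}

Singling out one eigenvalue $x$, and writing the others as $\xi=x+z\in\W_{n-1}$, we obtain from \eqref{eq:p} the two factorizations
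\begin{subequations}
\begin{align}
p(\xi,x)&=\kappa\,w(x)\,D_x(\xi)\prod_{i=1}^{n-1}(\xi_i-x)^2\,w(\xi_i)\label{eq:fact1}\\
&=\kappa\,w(x)\,e^{x\tr B}\,D_0(z)\prod_{i=1}^{n-1}z_i^2\,w(x+z_i).\label{eq:fact2}
\end{align}
\end{subequations}

\section{Pinning an Eigenvalue}\label{sec:pinned}

\subsection{Moving the pinned eigenvalue}
By a box we mean a product of $n-1$ open intervals, possibly unbounded. A box $Q'$ lies \emph{below} a box $Q$ if each endpoint of each factor of $Q'$ is at most the corresponding endpoint for $Q$. For $x\in\Omega$, let $P_{x,Q}$ be the probability measure on $Q$ with density proportional to the expression \eqref{eq:fact2} in $z$. We only use boxes on which that expression has positive mass. The mean with respect to $P_{x,Q}$ is denoted by $E_{x,Q}$.

\begin{lemma}\label{lem:box}
Let $x\leq x'$, and let $Q'$ lie below $Q$. Then
\[
E_{x,Q}\,Y_B\leq E_{x',Q'}\,Y_B,
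\]
and the same holds for $Y_{-B^{-1}}$ if $B$ is negative definite. The inequality for $Y_B$ is strict if $B$ is not scalar and $P_{x,Q}\neq P_{x',Q'}$.
\end{lemma}

\begin{proof}
We check the hypothesis of (P3) factor by factor. If $z'\in Q'$ and $z\in Q$, then $z'\wedge z\in Q'$ and $z'\vee z\in Q$. The function $D_0$ is MTP$_2$ by Corollary~\ref{cor:D}. The factors $z_i^2$ contribute equally to both sides. So do the weights in a coordinate with $z_i'\leq z_i$. In a coordinate with $z_i'>z_i$, log-concavity gives
\[
w(x'+z_i')\,w(x+z_i)\leq w(x'+z_i)\,w(x+z_i'),
\]
because the two arguments on the right lie between those on the left and have the same sum. Hence there are random vectors $Z'\leq Z$ with laws $P_{x',Q'}$ and $P_{x,Q}$, and Lemma~\ref{lem:hessian}(a) gives the inequalities.

If the two laws differ, then $Z'\neq Z$ with positive probability. If $B$ is not scalar, then almost surely all partial derivatives of $Y_B$ are negative at $Z$, by Lemma~\ref{lem:hessian}(b). In that case $Z'\leq Z$ and $Z'\neq Z$ imply $Y_B(Z')>Y_B(Z)$.
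\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shrink}]
Conditioning on the eigenvalues in \eqref{eq:shrink} shows that $d(x)=E_{x,Q}\,Y_R$ with $Q=\R^{n-1}$. Here $R=B$ in the Gauss case and $R=-B^{-1}$ in the Wishart case. Apply Lemma~\ref{lem:box} with $Q'=Q$.
\end{proof}

\subsection{The two ends of an interval}
Fix $1\leq j\leq n$ and $l<r$ in $\Omega$. Let $\mathcal E$ be the set of $\xi\in\W_{n-1}$ with exactly $j-1$ coordinates in $(l,r)$. Up to a null set it is the disjoint union, over $k=0,\dots,n-j$, of the sets
\[
\mathcal E_k=\W_{n-1}\cap\Big((-\infty,l)^k\times(l,r)^{j-1}\times(r,\infty)^{n-j-k}\Big).
\]
For $x\in\{l,r\}$ define
\[
f_x(k)=\int_{\mathcal E_k}p(\xi,x)\,d\xi>0,\qquad
y_x(k)=\frac1{f_x(k)}\int_{\mathcal E_k}Y_B(\xi-x)\,p(\xi,x)\,d\xi .
\]
Lemma~\ref{lem:box} compares the $y_x(k)$. But the label $k$ is itself random, and its law depends on which end is pinned. To compare these laws we shift the labels of one configuration by one before taking minima and maxima, a device in the spirit of cell transfer \cite{LaPy}.

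\begin{lemma}\label{lem:labels}
The ratio $f_r(k)/f_l(k)$ is non-decreasing in $k$.
\end{lemma}

\begin{proof}
Let $S_x(k)$ be the set of points of $\W_n$ whose first $k$ coordinates are below $l$, whose last $n-j-k$ coordinates are above $r$, and whose remaining $j$ coordinates consist of $x$ and of $j-1$ points in $(l,r)$. With $\nu_0=dx+\delta_l+\delta_r$ we have
\[
f_x(k)=\int_{S_x(k)}p\,d\nu_0^{\otimes n}.
\]
Let $0\leq k<n-j$. The last coordinate of a point of $S_r(k)$ or $S_l(k)$ is then above $r$, and the first coordinate of a point of $S_l(k+1)$ or $S_r(k+1)$ is below $l$. Fix $b<l$ and $b'>r$ in $\Omega$, and define on $\R^{n-1}$
\begin{align*}
g_1(\zeta)&=p(\zeta,b')\,\chi_{(\zeta,b')\in S_r(k)}, &
g_2(\zeta)&=p(b,\zeta)\,\chi_{(b,\zeta)\in S_l(k+1)},\\
g_3(\zeta)&=p(\zeta,b')\,\chi_{(\zeta,b')\in S_l(k)}, &
g_4(\zeta)&=p(b,\zeta)\,\chi_{(b,\zeta)\in S_r(k+1)}.
\end{align*}
We claim that $g_1(\xi)g_2(\eta)\leq g_3(\xi\wedge\eta)g_4(\xi\vee\eta)$.

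Suppose the left side is positive. In both $\xi$ and $\eta$, the first $k$ coordinates are below $l$, the next $j$ lie in $[l,r]$, and the rest are above $r$. Moreover $\xi_{k+j}=r$ and $\eta_{k+1}=l$, and no other coordinate equals $l$ or $r$. So the middle block of $\xi\wedge\eta$ starts at $l$ and otherwise lies in $(l,r)$, while that of $\xi\vee\eta$ ends at $r$ and otherwise lies in $(l,r)$. Also $\xi_i\wedge\eta_i\leq\xi_i<b'$ and $\xi_i\vee\eta_i\geq\eta_i>b$. Hence both indicators on the right equal $1$.

Now insert \eqref{eq:fact1}, with $b'$ and $b$ as the distinguished eigenvalues. The weights $w$ contribute equally to both sides, and the factors $D_{b'}$, $D_b$ satisfy \eqref{eq:D}. For the remaining factors,
\[
0<b'-\xi_i\leq b'-\xi_i\wedge\eta_i,\qquad 0<\eta_i-b\leq\xi_i\vee\eta_i-b.
\]
This proves the claim. We apply \eqref{eq:four} with $\nu=\nu_0^{\otimes(n-1)}$ and integrate the result over $b$ and $b'$, to get
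\[
f_r(k)\,f_l(k+1)\leq f_l(k)\,f_r(k+1).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:ends}
If $B$ is not a multiple of the identity, then
\begin{equation}\label{eq:ends}
\frac{\int_{\mathcal E}Y_B(\xi-r)\,p(\xi,r)\,d\xi}{\int_{\mathcal E}p(\xi,r)\,d\xi}
>
\frac{\int_{\mathcal E}Y_B(\xi-l)\,p(\xi,l)\,d\xi}{\int_{\mathcal E}p(\xi,l)\,d\xi}.
\end{equation}
\end{thm}

\begin{proof}
Let $Q_x(k)$ be the box in the definition of $\mathcal E_k$, translated by $-x$, so that $y_x(k)=E_{x,Q_x(k)}Y_B$. The box $Q_l(k+1)$ lies below $Q_l(k)$, and so does $Q_r(k)$.

The laws $P_{l,Q_l(k)}$ and $P_{r,Q_r(k)}$ are different. Indeed, if $j\geq2$, then $z_{k+1}$ is positive under the first and negative under the second. If $j=1$, the first puts no coordinate in $(0,r-l)$ and the second none in $(l-r,0)$, whereas at least one of these intervals is charged by the other law. Lemma~\ref{lem:box} therefore gives
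\[
y_l(k)\leq y_l(k+1),\qquad y_l(k)<y_r(k).
\]
Put $\pi_x(k)=f_x(k)/\sum_if_x(i)$. By Lemma~\ref{lem:labels} the ratio $\pi_r/\pi_l$ is non-decreasing, so $\pi_r$ stochastically dominates $\pi_l$. Consequently
\[
\sum_k\pi_r(k)\,y_r(k)>\sum_k\pi_r(k)\,y_l(k)\geq\sum_k\pi_l(k)\,y_l(k),
\]
which is \eqref{eq:ends}.
\end{proof}

\section{Removing the Source}\label{sec:flow}

\subsection{The flux of eigenvalues}
We now let $B=B_s$ vary as in Table~\ref{tab:cases}, and write $p_s$ for the density \eqref{eq:p}. Put $C_s=A$ in the Gauss case and $C_s=\Sigma_s^{-1}(\Sigma-I)$ in the Wishart case. Then $\partial_sH_s=C_s$, respectively $\partial_sH_s=\frac12(C_sH_s+H_sC_s)$. In both cases a simple eigenvalue $\lambda$ with unit eigenvector $u$ moves according to
\begin{equation}\label{eq:velocity}
\partial_s\lambda=v(\lambda)\,u^*C_su .
\end{equation}
Furthermore $C_s=(B_s-B_0)/s$ for $s>0$, and $B_0$ is scalar. So $Y_{C_s}$, formed with $B=B_s$, is an increasing affine function of $Y_{B_s}$. Lemma~\ref{lem:box} and Theorem~\ref{thm:ends} thus apply to $Y_{C_s}$ as well.

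For $x\in\Omega$ and a set $\mathcal F\subset\W_{n-1}$ of positive mass, define
\[
F(x,\mathcal F)=v(x)\int_{\mathcal F}p_s(\xi,x)\,d\xi,\qquad
V(x,\mathcal F)=\frac{\int_{\mathcal F}Y_{C_s}(\xi-x)\,p_s(\xi,x)\,d\xi}{\int_{\mathcal F}p_s(\xi,x)\,d\xi}.
\]

\begin{lemma}\label{lem:flux}
Let $\mathcal E$ be as in Section~\ref{sec:pinned}, and let $\mathcal G_x$ be the set of $\xi\in\W_{n-1}$ with exactly $k-1$ coordinates below $x$. Then
\begin{align}
\partial_s\Prob\big(\N_{[l,r]}(H_s)\geq j\big)&=F(l,\mathcal E)V(l,\mathcal E)-F(r,\mathcal E)V(r,\mathcal E),\label{eq:flux1}\\
\partial_s\Prob\big(\lambda_k(H_s)\leq x\big)&=-F(x,\mathcal G_x)V(x,\mathcal G_x).\label{eq:flux2}
\end{align}
\end{lemma}

\begin{proof}
Let $y_i(\lambda)=\langle u_i^*C_su_i\rangle_\lambda$, and let $\varphi$ be a smooth symmetric function of compact support in $\Omega^n$. As a function of the matrix, $\varphi$ of the eigenvalues is Lipschitz, and the spectrum of $H_s$ is almost surely simple. We may thus differentiate its expectation by means of \eqref{eq:velocity}. After conditioning on the eigenvalues this gives
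\[
\int\varphi\,\partial_sp_s\,d\lambda=\sum_{i=1}^n\int\partial_i\varphi\;v(\lambda_i)\,y_i\,p_s\,d\lambda .
\]
Hence $\partial_sp_s=-\sum_i\partial_i\big(v(\lambda_i)y_ip_s\big)$ on $\Omega^n$, both sides being smooth and symmetric. All terms decay at least exponentially, uniformly in $s$, and $v(\lambda_i)y_ip_s$ tends to zero as $\lambda_i$ approaches either end of $\Omega$.

We integrate this equation against $1/n!$ times the indicator function of the event $\N_{[l,r]}\geq j$. The $n$ terms on the right contribute equally. As a function of $\lambda_n$, the indicator is that of $[l,r]$ if exactly $j-1$ of the other variables lie in $[l,r]$, and it is constant otherwise. Only the first alternative contributes to the integral over $\lambda_n$, and ordering the other variables yields \eqref{eq:flux1}. The same computation for the event that at least $k$ eigenvalues are at most $x$ yields \eqref{eq:flux2}.
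\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The idea is to move the interval along with the mean velocity of an eigenvalue at its left end. Write $T_cJ=[l_c,r_c]$ and
\[
h(s,c)=\Prob\big(\N_{T_cJ}(H_s)\geq j\big).
\]
Let $F_l,V_l,F_r,V_r$ be the quantities in \eqref{eq:flux1} for the interval $[l_c,r_c]$. They are continuous functions of $(s,c)\in[0,1]\times\R$, and $F_r>0$. Since $\partial_cl_c=v(l_c)$ and $\partial_cr_c=v(r_c)$, we have
\[
\partial_ch=F_r-F_l,\qquad\partial_sh=F_lV_l-F_rV_r .
\]
The function $V_l$ lies between the extreme eigenvalues of $C_s$, so it is bounded. By Peano's theorem the problem
\[
c'(s)=V_l(s,c(s)),\qquad c(1)=0,
\]
has a solution on $[0,1]$. Along it,
\[
\frac d{ds}\,h(s,c(s))=-F_r\,(V_r-V_l).
\]
For $s>0$ the matrix $B_s$ is not scalar, so the right side is negative by Theorem~\ref{thm:ends}. Therefore $h(1,0)<h(0,-\gamma)$, where $\gamma=\int_0^1V_l(s,c(s))\,ds$.

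In the Gauss case $h(0,-\gamma)=\Prob(\N_J(\gamma I+G)\geq j)$. As $C_s=A$, the number $a=\gamma$ lies between the extreme eigenvalues of $A$.

In the Wishart case $h(0,-\gamma)=\Prob(\N_J(e^\gamma XX^*)\geq j)$. An eigenvalue $\tau$ of $\Sigma$ corresponds to the eigenvalue $(\tau-1)/(1-s+s\tau)$ of $C_s$. This expression increases with $\tau$, and its integral over $s\in[0,1]$ is $\log\tau$. So $\sigma=e^\gamma$ lies between the extreme eigenvalues of $\Sigma$. \qed

\subsection{Proof of Theorem~\ref{thm:disp}}
The density of $\lambda_k(H_s)$ at $x\in\Omega$ is $F(x,\mathcal G_x)/v(x)$, which is positive. By \eqref{eq:flux2} and the implicit function theorem, the $\alpha$-quantile $x_\alpha(s)$ of $\lambda_k(H_s)$ satisfies
\[
x_\alpha'=v(x_\alpha)\,V(x_\alpha,\mathcal G_{x_\alpha}).
\]
In both cases, then, the $\alpha$-quantile $q_\alpha$ of $\Lambda_s$ has the derivative $V(x_\alpha,\mathcal G_{x_\alpha})$.

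Now $V(x,\mathcal G_x)=E_{x,Q}\,Y_{C_s}$ for the fixed box $Q=(-\infty,0)^{k-1}\times(0,\infty)^{n-k}$. By Lemma~\ref{lem:box} this is non-decreasing in $x$. Hence $q_{\alpha'}-q_\alpha$ is non-decreasing in $s$ whenever $\alpha<\alpha'$.

The variance inequality follows from $\Var\Lambda_s=\frac12\int_0^1\!\int_0^1(q_{\alpha'}-q_\alpha)^2\,d\alpha\,d\alpha'$. Finally, an interval of length $t$ is bounded by two quantiles of $\Lambda_1$. The corresponding quantiles of $\Lambda_0$ enclose the same probability and are at most $t$ apart. \qed

\begin{rem}
For real symmetric matrices, $\Delta^2$ in \eqref{eq:p} becomes $|\Delta|$ and the unitary group becomes the orthogonal group. The interlacing pattern then carries the factors $|m^{k+1}_i-m^k_{i'}|^{-1/2}$, and its density is no longer MTP$_2$. This affects only Lemma~\ref{lem:hessian}: given its conclusions for the orthogonal integral, the rest of the proof of Theorem~\ref{thm:main}(a) would apply to the GOE. We have not been able to prove them, and the real case remains open.
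\end{rem}

\section{Uniform Level Repulsion}\label{sec:repulsion}

We now prove Corollary~\ref{cor:main}. By Theorem~\ref{thm:main}, the supremum over $A$ equals the supremum of $\Prob(\N_{J'}(G)\geq j)$ over all translates $J'$ of $J$. We use standard facts about the GUE, for which see \cite{Me,PS}.

\subsection{The bound \eqref{eq:repulsion}}
The eigenvalues of $G$ form a determinantal process with kernel $\Phi(x)\cdot\Phi(y)$, where $\Phi=(\phi_0,\dots,\phi_{n-1})$ consists of the orthonormal Hermite functions for the weight $e^{-x^2/2}$. These satisfy
\[
2\phi_k'=\sqrt k\,\phi_{k-1}-\sqrt{k+1}\,\phi_{k+1}.
\]
Thus, if $g$ lies in the span of $\phi_0,\dots,\phi_{m-1}$, then $g'$ lies in the span of $\phi_0,\dots,\phi_m$ and $\|g'\|_2\leq\sqrt m\,\|g\|_2$. For a unit vector $g$ in the span of $\phi_0,\dots,\phi_{n-1}$ and $0\leq i<n$ we obtain
\[
|g^{(i)}(x)|^2\leq\|g^{(i)}\|_2\,\|g^{(i+1)}\|_2\leq(2n)^{i+1/2}.
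\]
Maximizing over $g$ gives $|\Phi^{(i)}(x)|^2\leq(2n)^{i+1/2}$ for all $x$.

The $j$-point correlation function $\rho_j(x_1,\dots,x_j)$ is the Gram determinant of $\Phi(x_1),\dots,\Phi(x_j)$. It equals $\Delta(x)^2$ times the Gram determinant of the divided differences $\Phi[x_1,\dots,x_{i+1}]$, $0\leq i<j$. The $i$th of these has length at most $\sup|\Phi^{(i)}|/i!$. By Hadamard's inequality,
\[
\rho_j(x_1,\dots,x_j)\leq\Delta(x)^2\,(2n)^{j^2/2}\prod_{i=0}^{j-1}\frac1{i!^2}.
\]
Next, $\Prob(\N_{J'}(G)\geq j)\leq\frac1{j!}\int_{(J')^j}\rho_j$, and the evaluation of the Hilbert determinant gives
\[
\frac1{j!}\int_{(J')^j}\Delta(x)^2\,dx=|J|^{j^2}\prod_{i=0}^{j-1}\frac{i!^3}{(i+j)!}.
\]
Together these prove the first inequality in \eqref{eq:repulsion}. The second follows from $i!/(i+j)!\leq1/j!\leq(e/j)^j$.

\subsection{The limit of the supremum}
Let $\Pi_j(L)$ be the probability that the sine process of unit density has at least $j$ points in $[0,L]$; it is non-decreasing in $L$. Consider intervals $J_n$ of length $\pi L/\sqrt n$ with midpoints $\sqrt n\,x_n$. After passing to a subsequence, we may assume that $x_n\to x\in[-\infty,\infty]$.

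If $|x|<2$, the convergence of the rescaled kernel to the sine kernel, which is locally uniform in the bulk, gives
\[
\Prob\big(\N_{J_n}(G)\geq j\big)\to\Pi_j\big(L\sqrt{1-x^2/4}\,\big)\leq\Pi_j(L).
\]
If $|x|\geq2$, then $\E\,\N_{J_n}(G)\to0$, because $n^{-1/2}\rho_1(\sqrt n\,y)$ converges to the semicircle density uniformly in $y\in\R$. So the upper limit of the supremum is at most $\Pi_j(L)$, and the choice $x_n=0$ attains this value. \qed

\end{document}
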